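\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The Einstein--MHD system with vacuum]
{Existence and uniqueness for the Einstein--MHD system,
including bodies with a force--free magnetosphere}
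\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the local Cauchy problem for general relativistic ideal
magnetohydrodynamics when the density vanishes on part of the initial
manifold while the magnetic field does not. The matter is an ideal gas
with any adiabatic exponent $1<\gamma\le2$. Smooth data have a smooth,
geometrically unique development provided that the density and the
magnetic field have no common zero in the support of the field. The
geometry of the vacuum set and the direction of the field at its boundary
are unrestricted. In particular we obtain asymptotically flat spacetimes
containing a bounded gaseous body surrounded by a force--free
magnetosphere. We also show that a single common zero can rule out the
existence of a solution.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equations of general relativistic ideal
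magnetohydrodynamics, or the Einstein--MHD system,
\begin{align}
 R_{\mu\nu}-\tfrac12Rg_{\mu\nu}&=T_{\mu\nu},\label{ein}\\
 \nabla_\mu(nu^\mu)&=0,\label{mass}\\
 dF=0,\qquad i_uF&=0.\label{far}
\end{align}
The metric $g$ has signature $(-,+,+,+)$, $u$ is a future directed unit
timelike vector field, $n\ge0$ is the rest mass density and $F$ is the
electromagnetic two--form. The units are such that $8\pi G=c=1$, and
\begin{equation*}
 T_{\mu\nu}=(\rho+p)u_\mu u_\nu+pg_{\mu\nu}+\tau[F]_{\mu\nu},\qquad
 \tau[F]_{\mu\nu}=F_{\mu\lambda}F_\nu{}^\lambda
 -\tfrac14g_{\mu\nu}F_{\lambda\lambda'}F^{\lambda\lambda'}.
\end{equation*}
The pressure and the energy density are those of an ideal gas with
specific entropy $s$,
\begin{equation}\label{eos}
 p=e^sn^\gamma,\qquad \rho=n+\frac p{\gamma-1},\qquad 1<\gamma\le2 .
\end{equation}
This is the full range of $\gamma$ for which sound is slower than light
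at all temperatures.

Where $n$ vanishes, the conservation law $\nabla^\mu T_{\mu\nu}=0$ becomes
the equation of force--free electrodynamics,
\begin{equation}\label{ff}
 F_{\nu\lambda}\nabla_\mu F^{\mu\lambda}=0 .
\end{equation}
Formally, then, \eqref{ein}--\eqref{far} describe a magnetized body
together with its magnetosphere. The existence theory, however, treats the
two regimes separately. For positive density it goes back to
Choquet--Bruhat and Lichnerowicz, see \cite{CB,Lich}, and symmetric
hyperbolic formulations are given in \cite{Fr,AP,PV}. For $n\equiv0$ on a
given spacetime, the hyperbolicity of \eqref{far} and \eqref{ff} was
established in \cite{Kom,PM,CR}.

Neither theory applies at the surface of the body. Three of the eight
matter unknowns drop out of the equations there, and the symmetrizer
degenerates. For an unmagnetized gas Makino \cite{Mak} removed the
degeneracy by dividing the Euler equations by the density and taking the
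speed of sound as an unknown. Rendall \cite{Ren} and Brauer and Karp
\cite{BK14} carried this over to the Einstein--Euler system. When a
magnetic field extends into the vacuum, the same division produces an
unbounded coefficient in front of the Lorentz force.

The difficulty is familiar in numerical relativity. There one adds an
artificial atmosphere, or switches to the force--free equations at small
density \cite{McK,PS,Ch}. The lack of an analysis of the initial value
problem at the stellar surface is stressed in \cite{SHB}. We know of no
earlier existence theorem for \eqref{ein}--\eqref{far} in which a region
of gas borders on a force--free region.

Here we prove such a theorem. The vacuum set may have any shape, and the
field lines may cross its boundary or be tangent to it. No interface
condition is imposed. We assume that the density and the temperature are
smooth, but we do not need a smooth speed of sound.

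The results are local in time. Moreover, a smooth nonnegative temperature
vanishes at least quadratically. The so--called physical vacuum, at which
it vanishes linearly as in a static polytropic star, is therefore not
covered.

\subsection{Outline of the proof and plan of the paper}

A nonzero field satisfying $i_uF=0$ has a two--dimensional timelike
kernel. It determines $u$ up to one scalar $\chi$, the rapidity along the
field lines. If $F$ and $\chi$ are taken as unknowns, then $\chi$ and the
thermodynamic variables enter the equations for $F$ only through terms
that carry a factor of the density. Hence $F$ and $g$ can be estimated at
top order by the physical energy, although this energy controls the gas
only with degenerate weights. One derivative lower, $F$ may be regarded as
given. The motion along the field lines feels no Lorentz force, so at this
level we can divide by the density, as in Makino's method. Two further
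transport estimates close the hierarchy. One of them is for a combination
of derivatives of the density and the temperature, and it replaces any
estimate of a fractional power.

Several ingredients are known. The electromagnetic part of our symmetrizer
is the one found by Carrasco and Reula \cite{CR} for the force--free
system. The weights in the fluid part, and the form of the distance
between two solutions, are those used for the physical vacuum in
\cite{IT,DIT}. The use of Glaeser's inequality \cite{Gl} in degenerate
energy estimates comes from the theory of weakly hyperbolic equations
\cite{Ol}. The transport equation of the density is used to deal with its
fractional power in \cite{BK14}. Evolving the parallel velocity in a
force--free region appears in numerical schemes \cite{McK,Ch}. At spatial
infinity we use the description of weighted Sobolev norms by dyadic
rescaling and cut--off functions with smooth powers, as in \cite{Tr,BK18}.

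Section \ref{sec:main} states the results. In Section \ref{sec:red} we
introduce the unknowns and the symmetrizer. Section \ref{sec:tools}
contains the energy and difference estimates, and Section \ref{sec:proof}
the proofs of the theorems. The Appendix provides solutions of the
constraints to which the theorems apply.

\section{Main results}\label{sec:main}

The velocity and the entropy of the gas have no meaning where there is no
gas, and uniqueness has to be understood accordingly.

\begin{defn}[Smooth solutions]
A solution $(g,F,u,n,s)$ of \eqref{ein}--\eqref{eos} is \emph{smooth} if
these fields and the temperature $e^sn^{\gamma-1}$ are $C^\infty$. Two
solutions on the same manifold are \emph{equivalent} if $g,F,n$ coincide
everywhere and $u,s$ coincide on $\{n>0\}$.
\end{defn}

Smooth initial data consist of an oriented Riemannian three--manifold
$(\Sigma,\bar g)$, a symmetric tensor $K$, vector fields $B,v$ and
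functions $n\ge0$ and $s$. All of them, and $n^{\gamma-1}$, are required
to be $C^\infty$. With $N$ the future unit normal, they determine
$u=(1+|v|^2)^{1/2}N+v$. They also determine $F$, as the two--form with
$i_uF=0$ whose pull--back to $\Sigma$ is $i_B\mathrm{vol}_{\bar g}$. We
always assume the constraints
\begin{equation}\label{constr}
 \dv B=0,\quad R(\bar g)-|K|^2+(\tr K)^2=2T(N,N),\quad
 \dv K-d\tr K=T(N,\cdot),
\end{equation}
with the convention $K=\frac12\cL_Ng$. A \emph{development} is a solution
which contains $\Sigma$ as a Cauchy hypersurface and induces the data.

\begin{thm}[Existence and uniqueness with vacuum]\label{thm:main}
Let $1<\gamma\le2$. Every smooth initial data set such that
\begin{equation}\label{cond}
 n+|B|^2>0\quad\text{on }\supp B
\end{equation}
has a smooth development. Any two smooth developments are equivalent in a
neighbourhood of $\Sigma$, up to a diffeomorphism which fixes $\Sigma$.
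\end{thm}

For isolated bodies the domain of existence is uniform and the decay is
preserved. Let $\eta$ be the Minkowski metric, $\jx=(1+|x|^2)^{1/2}$ and
\begin{equation*}
 \|f\|_{H_{k,\delta}}^2=\sum_{|\alpha|\le k}\int_{\R^3}
 \jx^{2\delta+2|\alpha|}|\pa_x^\alpha f|^2dx .
\end{equation*}

\begin{thm}[Isolated bodies with a magnetosphere]\label{thm:af}
Let $1<\gamma\le2$, $-\frac32<\delta<-\frac12$ and $q>\frac32$. Consider
smooth data on $\R^3$ such that $n$ has compact support, $n+|B|^2>0$, and
$\bar g_{ij}-\eta_{ij}\in H_{k+1,\delta}$, $K\in H_{k,\delta+1}$ for all
$k$. Suppose that for large $|x|$ the components of $F$ in the frame
$(N,\pa_i)$ satisfy
\begin{equation}\label{decay}
 |\pa^\alpha F|\le C_\alpha\jx^{-q-|\alpha|}\quad\text{for all }\alpha,
 \qquad F_{\mu\nu}F^{\mu\nu}\ge c\jx^{-2q},\quad c>0 .
\end{equation}
Then for some $t_0>0$ there is a smooth solution in wave coordinates on
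$\{|t|<t_0\jx\}$ which attains the data up to equivalence. For large $|x|$
it satisfies $n=0$ and \eqref{decay}, with other constants. Moreover, for
all $k$,
\begin{equation}\label{afb}
 \sup_{|t|<t_0}\left(\|g(t)-\eta\|_{H_{k+1,\delta}}
 +\|\pa_tg(t)\|_{H_{k,\delta+1}}\right)<\infty .
\end{equation}
\end{thm}

Condition \eqref{cond} cannot be dropped.

\begin{thm}[Nonexistence at a magnetic null point]\label{thm:null}
Suppose that at some point $x_0$ of a smooth initial data set
\begin{equation*}
 n=0,\qquad B=v=0,\qquad \operatorname{rank}\nabla B\ge2,\qquad
 \curl B\ne0 .
\end{equation*}
Then no neighbourhood of $x_0$ has a development, not even one with
$g\in C^3$ and $F,u,n,s\in C^1$.
\end{thm}

The Appendix gives large data for Theorem \ref{thm:af} with a dipole field
at infinity. It also gives data for Theorem \ref{thm:null} which violate
\eqref{cond} at exactly one point.

\subsection{Properties of the solutions}

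\begin{cor}[The exterior is force--free]
In the development of Theorem \ref{thm:main} the zero sets of $n$ and of
$F$ are invariant under the flow of $u$, and \eqref{ff} holds on
$\{n=0\}$.
\end{cor}

\begin{proof}
The first claim follows from \eqref{mass} and from
$\cL_uF=i_udF+di_uF=0$. The second is \eqref{mom} below with $\sigma=0$.
\end{proof}

For $\gamma=2$, a common choice in neutron star models, the temperature is
$e^sn$. Theorem \ref{thm:main} then involves no condition on the way in
which the density vanishes.

\begin{cor}[Arbitrary smooth densities]
If $\gamma=2$, every $C^\infty$ solution of \eqref{constr} with $n\ge0$
which satisfies \eqref{cond} has a smooth development. It is unique in the
sense of Theorem \ref{thm:main}.
\end{cor}

\subsection{Comparison with earlier results}

\begin{itemize}
\item For $B=0$ and a closely related equation of state, the theorems of
\cite{Ren,BK14} require the Makino variable, which is essentially
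$n^{(\gamma-1)/2}$, to be at least $C^1$. Theorem \ref{thm:main} allows,
for example, $\gamma=2$ and $n=|x|^2$ near a point. On the other hand
\cite{BK14} treats data of low Sobolev regularity, which we do not.
\item Secchi, Trakhinin and Wang \cite{STW} study relativistic
plasma--vacuum interfaces in Minkowski spacetime. There the exterior field
solves the vacuum Maxwell equations, and the magnetic fields are tangent
to a sharp interface. In our setting the exterior carries currents, and
the field lines leave the body.
\item The physical vacuum problem has been solved for the relativistic
Euler equations on Minkowski spacetime \cite{DIT}. It has also been solved
for nonrelativistic MHD when the field vanishes at the boundary and in the
exterior \cite{PVM}. These results allow a more singular temperature than
ours, but there is no magnetosphere.
\end{itemize}

\section{The reduced system}\label{sec:red}

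\subsection{The matter variables}

Put $\beta=\frac1{\gamma-1}\ge1$ and
\begin{equation*}
 \theta=p^{1/(\beta+1)},\qquad \sigma=\theta^\beta,\qquad
 z=e^{-s/\gamma},\qquad h=z+(\beta+1)\theta .
\end{equation*}
Then $n=z\sigma$, $p=\sigma\theta$, $\rho+p=\sigma h$, and the temperature
is $\theta/z$. So $\sigma,\theta,z$ are smooth for a smooth solution.
We write $u(f)=u^\mu\pa_\mu f$ and
\begin{equation*}
 A_\nu=h\,u^\mu\nabla_\mu u_\nu
 +(\beta+1)\left(\pa_\nu\theta+u_\nu u(\theta)\right).
\end{equation*}
If \eqref{far} holds, then
$\nabla^\mu\tau[F]_{\mu\nu}=F_{\nu\lambda}\nabla_\mu F^{\mu\lambda}$, and
this is orthogonal to $u$. The part of $\nabla^\mu T_{\mu\nu}=0$
orthogonal to $u$ is
\begin{equation}\label{mom}
 M_\nu:=\sigma A_\nu+F_{\nu\lambda}\nabla_\mu F^{\mu\lambda}=0 .
\end{equation}
The part along $u$ is $u(\rho)+(\rho+p)\dv u=0$. Together with
\eqref{mass} it is equivalent to
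\begin{equation}\label{thermo}
 \beta u(\theta)+\theta\dv u=0,\qquad u(\sigma)+\sigma\dv u=0,\qquad
 \sigma u(z)=0 .
\end{equation}
At points where $\theta=0$ these equations hold trivially, because
$\theta$ and $\sigma$ have a minimum there.

\subsection{Charts for the field and the velocity}

We work in coordinates $(t,x)$ in which $g$ lies in a small fixed
neighbourhood of $\eta$. It is chosen so that $\pa_t$ and all covectors
$\xi=dt+\xi_idx^i$ with $\sum\xi_i^2\le\frac14$ are timelike. We call
these covectors \emph{admissible}. They satisfy $\xi(u)>0$.

We parametrize the pairs $(F,u)$ with $i_uF=0$ in the form
\begin{equation*}
 F=F(V),\qquad u=u(g,V,\chi),
\end{equation*}
using charts of three types.
\begin{enumerate}
\item[(I)] \emph{Near a nonzero field.} Here $F\wedge F=0$ and the spatial
part of $F$ is nonzero, say $F_{12}\neq0$. Take
$V=(F_{12},F_{13},F_{23},F_{01},F_{02})$, so that $F\wedge F=0$ determines
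$F_{03}$. Choose locally an orthonormal frame $w_0(g,V),w_1(g,V)$ of the
timelike plane $\ker F$, and put $u=w_0\cosh\chi+w_1\sinh\chi$ with
$\chi\in\R$.
\item[(II)] \emph{For $F\equiv0$.} There is no variable $V$, and
$\chi=(u^1,u^2,u^3)$.
\item[(III)] \emph{For positive density.} There is no variable $\chi$, and
$V=(F_{ij},u^i/u^0)$. This chart is used only where $\sigma>0$.
\end{enumerate}
In all cases the vectors $e_b=\pa u/\pa\chi^b$ are linearly independent,
orthogonal to $u$, and lie in $\ker F$. Hence
\begin{equation}\label{par}
 e_b^\nu M_\nu=\sigma e_b^\nu A_\nu .
\end{equation}
It follows that $e_b^\nu A_\nu=0$ and $u(z)=0$ where $\sigma>0$. In the
reduced system we impose these two equations everywhere.

Set $Y=(\chi,z)$, $U=(V,Y,\theta)$ and $G=(g,\pa g)$. In wave coordinates
\eqref{ein} reads
\begin{equation*}
 g^{\lambda\lambda'}\pa_\lambda\pa_{\lambda'}g_{\mu\nu}
 =H_{\mu\nu}(G)-2\kappa\left(T_{\mu\nu}-\tfrac12g_{\mu\nu}\tr T\right),
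 \qquad T=\tau[F]+\sigma(h\,u\otimes u+\theta g),
\end{equation*}
where $H$ is quadratic in $\pa g$ and $\kappa=1$. We allow
$0\le\kappa\le1$ in view of later rescalings, and we write this equation
in the first order form of \cite{FM}. The \emph{reduced system} is
\begin{align}
 \cA^\mu(g)\pa_\mu G&=b(G,V)+\sigma\tilde b(g,U),\label{R0}\\
 \cE_1:=(dF,M)&=P^\mu(g,V)\pa_\mu V+P(G,V)
   +\sigma\big(\tilde P^\mu\pa_\mu U+\tilde P\big)=0,\label{R1}\\
 \cE_2:=(e_b^\nu A_\nu,u(z))&=S\,u(Y)+(\beta+1)Z^\mu\pa_\mu\theta
   +D^\mu\pa_\mu V+D=0,\label{R2}\\
 \cE_3&:=\beta u(\theta)+\theta(\ell^\mu\pa_\mu U+\ell)=0,\label{R3}\\
 u(\sigma)+\sigma(\ell^\mu\pa_\mu U+\ell)&=0.\label{R4}
\end{align}
Here $\ell^\mu\pa_\mu U+\ell=\dv u$, $Z^\mu=(e_b^\mu,0)$, and
$S=\operatorname{diag}(h\,g(e_b,e_c),1)$ is positive definite.
Coefficients written without arguments are smooth functions of $(G,U)$, up
to and including $\theta=0$. The quadratic forms $\cA^\mu$ are the energy
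current of the wave equation associated with $\pa_t$, with $|\dot g|^2$
added to $\cA^0$. Thus $\xi_\mu\cA^\mu$ is positive definite for
admissible $\xi$.

The essential feature of the system is that \emph{in \eqref{R0} and
\eqref{R1} the variables $Y$ and $\theta$ occur only in terms with a
factor $\sigma$}. To preserve it we keep all the components of $\cE_1$,
although there are more of them than components of $V$.

We regard $\sigma$ as an independent unknown. By \eqref{R3} and
\eqref{R4} the relation $\sigma=\theta^\beta$ propagates from the initial
data. When it holds, \eqref{R1}--\eqref{R4} imply \eqref{mass},
\eqref{far} and $\nabla^\mu T_{\mu\nu}=0$.

\subsection{A degenerate symmetrizer}

Let $\cL_j$ be the principal part of $\cE_j$, viewed as a linear operator.
For example,
$\cL_1\dot U=P^\mu\pa_\mu\dot V+\sigma\tilde P^\mu\pa_\mu\dot U$. A vector
$\dot U$ induces variations $\dot F,\dot u$ at fixed $g$. They satisfy
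\begin{equation}\label{tang}
 g(u,\dot u)=0,\qquad
 \dot u^\lambda F_{\lambda\nu}=\dot F_{\nu\lambda}u^\lambda .
\end{equation}
In charts of type I and III every pair satisfying \eqref{tang} arises in
this way.

\begin{lem}[The energy current]\label{lem:sym}
Let $\sigma=m\theta$ with $m,\theta\ge0$. There is a smooth matrix
$L(g,U)$ such that for all $U'$ and $\dot U$
\begin{equation}\label{symid}
 V'\cdot L\cL_1\dot U+\sigma Y'\cdot\cL_2\dot U
 +(\beta+1)m\theta'\cL_3\dot U=Q^\mu(U',\pa_\mu\dot U),
\end{equation}
where $Q^\mu$ is the symmetric bilinear form whose quadratic form is
\begin{equation}\label{Q}
 Q^\mu(\dot U)=-2\tau[\dot F]^\mu{}_\nu u^\nu
 +u^\mu\left(\sigma h|\dot u|^2+\sigma\dot z^2
 +\beta(\beta+1)m\dot\theta^2\right)
 +2(\beta+1)\sigma\dot\theta\dot u^\mu .
\end{equation}
Suppose that $(g,U)$ ranges over a compact set and that $\sigma$ is
bounded. In type III suppose also that $\sigma$ is bounded away from zero.
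Then for admissible $\xi$
\begin{equation}\label{coer}
 \xi_\mu Q^\mu(\dot U)\simeq|\dot V|^2+\sigma|\dot Y|^2+m\dot\theta^2 .
\end{equation}
If moreover $(g,U)$ is bounded in $C^1$ and
\begin{equation}\label{wcond}
 |u(\sigma)|\lesssim\sigma,\qquad |u(m)|\lesssim m,\qquad
 |\pa\sigma|\lesssim\sqrt{m\sigma},
\end{equation}
then
\begin{equation}\label{div}
 \big|\pa_\mu\big(Q^\mu(\dot U)\big)\big|\lesssim Q^0(\dot U)
 +|\cL_1\dot U|^2+\sigma|\cL_2\dot U|^2+m|\cL_3\dot U|^2 .
\end{equation}
\end{lem}

\begin{proof}
Consider the combination of the equations
\begin{equation}\label{test}
 \tfrac12F'^{\mu\nu}u^\lambda(dF)_{\lambda\mu\nu}+u'^\nu M_\nu
 +\sigma z'u(z)+(\beta+1)m\theta'\cE_3 .
\end{equation}
By \eqref{par} it equals
$V'\cdot L\cE_1+\sigma Y'\cdot\cE_2+(\beta+1)m\theta'\cE_3$, which defines
$L$. To compute its principal part, replace $\pa_\mu U$ by
$\xi_\mu\dot U$. Using \eqref{tang} for $U'$, the electromagnetic terms
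give
\begin{equation*}
 \tfrac12\xi(u)F'^{\mu\nu}\dot F_{\mu\nu}
 +\xi_\mu F'^{\mu\nu}\dot F_{\nu\lambda}u^\lambda
 +\xi_\mu\dot F^{\mu\nu}F'_{\nu\lambda}u^\lambda .
\end{equation*}
The remaining terms give
\begin{equation*}
 \xi(u)\left(\sigma h\,g(u',\dot u)+\sigma z'\dot z
 +\beta(\beta+1)m\theta'\dot\theta\right)
 +(\beta+1)\sigma\left(\dot\theta\,\xi(u')+\theta'\xi(\dot u)\right).
\end{equation*}
Both expressions are symmetric, and on the diagonal their sum is
$\xi_\mu Q^\mu(\dot U)$.

For admissible $\xi$ the vector $-\xi^\sharp$ is future timelike, so
$-2\tau[\dot F](\xi^\sharp,u)\simeq|\dot F|^2$. Also
$|\xi(\dot u)|\le\xi(u)|\dot u|$, because $\dot u$ is orthogonal to $u$.
With $a_1=\sqrt\sigma|\dot u|$ and $a_2=\sqrt m|\dot\theta|$, the fluid
terms are therefore at least
\begin{equation*}
 \xi(u)\left(\sigma\dot z^2+ha_1^2+\beta(\beta+1)a_2^2
 -2(\beta+1)\sqrt\theta\,a_1a_2\right).
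\end{equation*}
The form in $(a_1,a_2)$ is positive definite, since
$(\beta+1)\theta<\beta h$. Hence
$\xi_\mu Q^\mu\simeq|\dot F|^2+\sigma|\dot u|^2+\sigma\dot z^2
+m\dot\theta^2$. In types I and II we have $|\dot F|\simeq|\dot V|$ and
$|\dot u|+|\dot V|\simeq|\dot\chi|+|\dot V|$. In type III we have
$|\dot F|+|\dot u|\simeq|\dot V|$. This proves \eqref{coer}.

Finally, the divergence of $Q^\mu(\dot U)$ is
$2Q^\mu(\dot U,\pa_\mu\dot U)$ plus the terms in which the derivative
falls on a coefficient. The first part is estimated by \eqref{symid}. By
\eqref{Q}, the weights are differentiated only along $u$, except in the
term $2(\beta+1)\dot\theta\dot u^\mu\pa_\mu\sigma$. So the second part is
$O(Q^0(\dot U))$ by \eqref{wcond}.
\end{proof}

The lemma does not use the equations, nor any relation between $\sigma$
and $\theta$ other than $\sigma=m\theta$. We shall also apply it with
$\dot V=0$ and with $(\sigma,m)$ replaced by $(\theta,1)$. Denote the
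resulting current by $\widetilde Q^\mu(\dot Y,\dot\theta)$. The operator
$\cL_1$ then drops out of \eqref{symid}, while $\cL_2$ and $\cL_3$ do not
involve $\sigma$. Thus, if $|u(\theta)|\lesssim\theta$ and
$|\pa\theta|\lesssim\sqrt\theta$, we have for
$\dot U=(0,\dot Y,\dot\theta)$
\begin{equation}\label{div2}
 \widetilde Q^0\simeq\theta|\dot Y|^2+\dot\theta^2,\qquad
 \big|\pa_\mu\widetilde Q^\mu\big|\lesssim\widetilde Q^0
 +\theta|\cL_2\dot U|^2+|\cL_3\dot U|^2 .
\end{equation}

\section{Mathematical tools}\label{sec:tools}

In this section $\pa$ denotes derivatives in space and time, $\pa_x$
denotes spatial derivatives, and $\TT^3=(\R/8\mathbb Z)^3$. By
\emph{reduced data} we mean smooth initial values of
$(g,\pa_tg,U,\sigma)$ on $\TT^3$, in one chart, for which the spatial part
of $F$ is closed. They need not satisfy the Einstein constraints.

We use two classical facts.
\begin{itemize}
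\item A quasilinear symmetric hyperbolic system with smooth coefficients
and smooth data on $\TT^3$ has a smooth solution for a short time. The
solution continues as long as it is bounded in $C^1$ and stays in a
compact subset of the domain of hyperbolicity \cite{Kato,Maj}.
\item (Glaeser's inequality \cite{Gl}.) If $f\ge0$ is $C^2$ in a
neighbourhood of a compact set, then $|\pa f|^2\le Cf$ on that set. On the
torus one can take $C=2\sup|\pa^2f|$.
\end{itemize}

\subsection{Positive density}

\begin{lem}\label{lem:pos}
Reduced data with $\sigma,\theta>0$ have a smooth solution of
\eqref{R0}--\eqref{R4} for a short time. It continues as long as
$(G,U,\sigma)$ is bounded in $C^1$, $(g,U)$ stays in a compact subset of
the chart, and $\sigma,\theta$ stay away from zero.
\end{lem}

\begin{proof}
Put $m=\sigma/\theta$ and require \eqref{test} to vanish for all $U'$. Add
\eqref{R0} and $u(\sigma\theta^{-\beta})=0$. By Lemma \ref{lem:sym} this
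is a symmetric hyperbolic system for $(G,U,\sigma\theta^{-\beta})$. We
check that its solution solves the reduced system.

Varying $\theta'$ and $z'$ gives \eqref{R3} and $u(z)=0$, and \eqref{R4}
follows. In types I and III the pair $u'=0$, $F'=i_udF$ satisfies
\eqref{tang}. The metric is positive on forms orthogonal to $u$, so this
choice gives $i_udF=0$. Hence $\cL_udF=0$. At $t=0$ both $i_udF$ and the
pull--back of $dF$ vanish. So $dF=0$ initially, and therefore everywhere.
In type II this is trivial. Now \eqref{test} says that $u'^\nu M_\nu=0$
for all $u'$ orthogonal to $u$, while $u^\nu M_\nu=0$ identically. Thus
$M=0$, and \eqref{par} gives \eqref{R2}.
\end{proof}

\subsection{Energy estimates and existence with vacuum}

\begin{prop}[Existence for the reduced system]\label{prop:ex}
Fix a chart of type I or II. Let $\cK$ be a compact set of values of
$(g,U)$ with $\theta\ge0$ and $z>0$, and let $\cK'$ be a compact
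neighbourhood of $\cK$ among such values. Consider reduced data with
values in $\cK$ such that $\sigma=\theta^\beta$, and let $d_k$ be their
$C^k$ norm. Then \eqref{R0}--\eqref{R4} has a smooth solution on
$[-t_1,t_1]\times\TT^3$ with values in $\cK'$ and with
$\sigma=\theta^\beta$. The time $t_1>0$ depends only on $\cK,\cK'$ and
$d_{10}$. Each $C^k$ norm of the solution is bounded in terms of
$\cK,\cK'$ and finitely many $d_j$.
\end{prop}

\begin{proof}
Let $\theta_0,\sigma_0$ be the initial values of $\theta,\sigma$. For
small $\varepsilon>0$ replace them by $\theta_0+\varepsilon$ and
$\sigma_0+\varepsilon^\beta$, and let $(G,U,\sigma)$ be the solution given
by Lemma \ref{lem:pos}. These data are bounded in every $C^k$, and they
satisfy
\begin{equation}\label{comp}
 2^{1-\beta}\theta^\beta\le\sigma\le\theta^\beta .
\end{equation}
Put $m=\sigma/\theta$. All the bounds below are independent of
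$\varepsilon$. We treat $t\ge0$; negative times are handled in the same
way.

\smallskip
\emph{Step 1. Time derivatives at $t=0$.}
The equations $(L\cE_1,\cE_2,\cE_3)=0$ form a square system for $U$ whose
coefficients are smooth in $(G,U,\sigma)$. The matrix in front of
$\pa_tU$ is invertible for $\sigma,\theta>0$ by Lemma \ref{lem:sym}. For
$\sigma=\theta=0$ it is block triangular with diagonal blocks $LP^0$,
$u^0S$ and $\beta u^0$. These are invertible, the first by \eqref{coer}.
So the matrix is invertible on the compact set defined by $(g,U)\in\cK'$
and \eqref{comp}. Using also \eqref{R0} and \eqref{R4}, we see that all
derivatives of $(G,U,\sigma)$ of order at most $k$ are bounded at $t=0$ in
terms of $d_{k+1}$.

\smallskip
\emph{Step 2. Pointwise bounds for the weights.} Define
\begin{equation*}
 \Lambda(t)=1+\sup_{\TT^3}\left(m+\frac{|\pa\theta|}{\sqrt\theta}
 +\frac{\sqrt\theta\,|\pa\sigma|}\sigma
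 +\frac{\theta\,|\pa^2\sigma|}\sigma\right).
\end{equation*}
Glaeser's inequality and $\sigma_0=\theta_0^\beta$ give
\begin{equation*}
 |\pa_x\theta_0|\lesssim\theta_0^{1/2},\qquad
 |\pa_x\sigma_0|\lesssim\theta_0^{\beta-1/2},\qquad
 |\pa_x^2\sigma_0|\lesssim\theta_0^{\beta-1},
\end{equation*}
where $\theta_0^{\beta-1}$ means $1$ if $\beta=1$. For $\beta>1$ the last
bound also holds at a zero $x_0$ of $\theta_0$, because
$\sigma_0=o(|x-x_0|^2)$ there. By \eqref{R3}, \eqref{R4} and Step 1, at
$t=0$ we have
\begin{equation*}
 |\pa\theta|\lesssim|\pa_x\theta|+\theta,\qquad
 |\pa^j\sigma|\lesssim\sum_{i\le j}|\pa_x^i\sigma|,\quad j=1,2 .
\end{equation*}
With \eqref{comp}, this shows that $\Lambda(0)$ is bounded.

Suppose that $(g,U)\in\cK'$ and that the derivatives of $(G,U)$ up to
order three are bounded. Then \eqref{R3} and \eqref{R4} show that
$u(\log\theta)$ and $u(\log\sigma)$ are bounded. Differentiating these
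equations gives $|u(\pa\theta)|\lesssim|\pa\theta|+\theta$ and
$|u(\pa^j\sigma)|\lesssim\sum_{i\le j}|\pa^i\sigma|$ for $j=1,2$.
Integration along the flow lines yields
\begin{equation}\label{Lam}
 \Lambda(t)\le e^{Ct}\Lambda(0).
\end{equation}
Write $|f|_j=\sum_{|\alpha|\le j}|\pa^\alpha f|$. As long as $\Lambda$ is
bounded, \eqref{wcond} holds and
\begin{equation}\label{pw}
 |\theta|_1\lesssim\sqrt\theta,\qquad
 |\sigma|_1\lesssim\sqrt\sigma\lesssim\sqrt m,\qquad
 |\sigma|_2\lesssim m\lesssim\sqrt m\lesssim1 .
\end{equation}

\smallskip
\emph{Step 3. Commutators.} Let $k\ge9$ and set
\begin{align*}
 X&=1+|G|_k+|V|_k+|\sigma|_k+|\theta|_{k-1}+|Y|_{k-2},\\
 W&=X+\sqrt m\,|\theta|_k+\big(\sqrt m+\sqrt\theta\big)|Y|_{k-1}
   +\sqrt\sigma\,|Y|_k .
\end{align*}
In Steps 3 and 4 the constants depend on $k$, $\cK'$, $\Lambda$, and the
supremum of the derivatives of $(G,U,\sigma)$ of order at most
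$\frac{k+1}2$. Apply $\pa^\alpha$ with $|\alpha|\le k$ to
\eqref{R0}--\eqref{R4}, before multiplying by $L$. This gives
\begin{equation*}
 \cA^\mu\pa_\mu\pa^\alpha G=f_0,\qquad
 \cL_j\pa^\alpha U=f_j\quad(j=1,2,3),\qquad
 u(\pa^\alpha\sigma)+\sigma\ell^\mu\pa_\mu\pa^\alpha U=f_4 .
\end{equation*}
Each term of each $f_j$ is a smooth function of $(G,U)$ times a product of
derivatives of $G,U,\sigma$, possibly including $\sigma$ itself. Each
factor has order at most $|\alpha|$, and the orders add up to at most
$|\alpha|+1$. So all factors but the highest are bounded. The term is
therefore $O(X)$ unless its highest factor is $\pa^k\theta$, $\pa^kY$ or
$\pa^{k-1}Y$. In these cases the other factors have total order at most
$1$, $1$ and $2$ respectively.

In $f_0,f_1,f_4$ every term that involves $Y$ or $\theta$ has $\sigma$ or
one of its derivatives as a factor. In $f_3$ every term has $\theta$ or
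one of its derivatives as a factor. Consequently
\begin{align*}
 |f_0|+|f_1|+|f_4|&\lesssim X+|\sigma|_1\left(|Y|_k+|\theta|_k\right)
   +|\sigma|_2|Y|_{k-1},\\
 |f_2|&\lesssim X+|Y|_k+|\theta|_k,\\
 |f_3|&\lesssim X+|\theta|_k+|\theta|_1|Y|_k+|Y|_{k-1}.
\end{align*}
If $|\alpha|\le k-1$, the same count gives $|f_2|\lesssim X+|Y|_{k-1}$ and
$|f_3|\lesssim X+|\theta|_1|Y|_{k-1}$. If $|\alpha|\le k-2$, it gives
$|f_2|\lesssim X$. By \eqref{pw} and $\sigma=m\theta$ we conclude that
\begin{align}
 |f_0|+|f_1|+\sqrt\sigma|f_2|+\sqrt m|f_3|+|f_4|&\lesssim W,
   &&|\alpha|\le k,\label{c1}\\
 \big(\sqrt m+\sqrt\theta\big)|f_2|+|f_3|&\lesssim W,
   &&|\alpha|\le k-1,\label{c2}\\
 |f_2|&\lesssim W,&&|\alpha|\le k-2.\label{c3}
\end{align}

\smallskip
\emph{Step 4. The hierarchy of currents.} Put
$\psi_\alpha=\pa^\alpha\sigma-\beta m\,\pa^\alpha\theta$ and
\begin{align*}
 J_1^\mu&=\sum_{|\alpha|\le k}
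   \left(\cA^\mu(\pa^\alpha G)+Q^\mu(\pa^\alpha U)\right),&
 J_2^\mu&=\sum_{|\alpha|\le k-1}
   \widetilde Q^\mu(\pa^\alpha Y,\pa^\alpha\theta),\\
 J_3^\mu&=u^\mu\Big(\sum_{|\alpha|\le k-1}m|\pa^\alpha Y|^2
   +\sum_{|\alpha|\le k-2}|\pa^\alpha Y|^2\Big),&
 J_4^\mu&=u^\mu\sum_{|\alpha|\le k}\psi_\alpha^2 .
\end{align*}
We claim that $|\pa_\mu J_i^\mu|\lesssim W^2$ for each $i$.

For $J_1$ this follows from \eqref{div} and \eqref{c1}. For $J_2$ note
that $\cL_j(0,\pa^\alpha Y,\pa^\alpha\theta)=f_j+O(|V|_k)$ when $j=2,3$
and $|\alpha|\le k-1$. Then use \eqref{div2} and \eqref{c2}. For $J_3$,
equation \eqref{R2} gives
\begin{equation*}
 |u(\pa^\alpha Y)|\lesssim|f_2|+|\theta|_{|\alpha|+1}+|V|_{|\alpha|+1}.
\end{equation*}
Thus $\sqrt m\,|u(\pa^\alpha Y)|\lesssim W$ for $|\alpha|\le k-1$ by
\eqref{c2}, and $|u(\pa^\alpha Y)|\lesssim W$ for $|\alpha|\le k-2$ by
\eqref{c3}. Since $|u(m)|\lesssim m$, the claim follows. For $J_4$,
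subtract $m$ times the equation for $\pa^\alpha\theta$ from the equation
for $\pa^\alpha\sigma$. The terms $\sigma\ell^\mu\pa_\mu\pa^\alpha U$
cancel, and by \eqref{c1}
\begin{equation*}
 u(\psi_\alpha)=f_4-mf_3-\beta u(m)\pa^\alpha\theta=O(W).
\end{equation*}

Now let $E_k(t)=1+\sum_i\int_{\TT^3}J_i^0\,dx$. We have
$|\pa^\alpha\sigma|\le|\psi_\alpha|+\beta m|\theta|_k$. With \eqref{coer}
and \eqref{div2} this gives $E_k\simeq\int W^2dx$, and here the constants
depend only on $k$, $\cK'$ and $\Lambda$. By the claim,
\begin{equation}\label{gron}
 \frac{d}{dt}E_k\lesssim E_k .
\end{equation}

\smallskip
\emph{Step 5. Conclusion.} By Sobolev's inequality, $E_k$ bounds the
supremum of all derivatives of $(G,U,\sigma)$ of order at most $k-4$. For
$k=9$ this order equals $\frac{k+1}2$. Consider the maximal interval on
which the solution exists and
\begin{equation*}
 (g,U)\in\cK',\qquad \Lambda\le\Lambda(0)+1,\qquad E_9\le E_9(0)+1 .
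\end{equation*}
On this interval $\pa_t(g,U)$ is bounded, and \eqref{Lam} and
\eqref{gron} with $k=9$ hold with fixed constants. So none of the three
conditions can fail before a time $t_1>0$ which depends only on
$\cK,\cK'$ and $d_{10}$. For fixed $\varepsilon$ the functions
$\sigma,\theta$ stay away from zero by \eqref{R3} and \eqref{R4}. By Lemma
\ref{lem:pos} the solution exists up to time $t_1$.

For $k\ge10$ the integer part of $\frac{k+1}2$ is at most $k-5$. So the
constant in \eqref{gron} is controlled by $E_{k-1}$, and by induction
every $E_k$ is bounded on $[0,t_1]$. By the Arzel\`a--Ascoli theorem a
subsequence converges in $C^\infty$ as $\varepsilon\to0$. The limit solves
the reduced system with the given data, and it has $\theta\ge0$. Finally,
$\sigma$ and the $C^1$ function $\theta^\beta$ solve the same linear
transport equation with the same initial values. Hence they coincide.
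\end{proof}

\subsection{Difference estimates}

By a \emph{cone} we mean a set
$\cC=\{|x-x_0|+2|t|\le r,\ |t|\le t_1\}$. We denote its time slices by
$\cC_t$.

\begin{prop}[Estimate for the difference of two solutions]\label{prop:un}
Let $(G_i,U_i,\sigma_i)$, $i=1,2$, be smooth solutions of the reduced
system in a neighbourhood of $\cC$, in the same chart, with
$\sigma_i=\theta_i^\beta$. Put $m_i=\theta_i^{\beta-1}$, $[f]=f_1-f_2$ and
\begin{equation*}
 \cD^2=|[G]|^2+|[V]|^2+(\sigma_1+\sigma_2)|[Y]|^2+(m_1+m_2)[\theta]^2 .
\end{equation*}
Then $\int_{\cC_t}\cD^2dx\le C\int_{\cC_0}\cD^2dx$. In particular,
solutions with equivalent data on $\cC_0$ are equivalent on $\cC$. The
last statement holds without a common chart if both fields $F_i$ are
nowhere zero.
\end{prop}

\begin{proof}
Let $\bar\sigma=\sigma_1+\sigma_2$, and define $\bar m$ and $\bar\theta$
in the same way. Since $\beta\ge1$, we have
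\begin{equation}\label{elem}
 |[\sigma]|\le\beta\bar m\,|[\theta]|,\qquad
 \bar m\bar\theta\lesssim\bar\sigma\lesssim\bar m\lesssim1 .
\end{equation}
Glaeser's inequality gives $|\pa\theta_i|\lesssim\sqrt{\theta_i}$, and so
$|\pa\sigma_i|\lesssim\sqrt{m_i\sigma_i}$. By \eqref{R3},
$u_i(m_i)=-\frac{\beta-1}\beta m_i\dv u_i$. Thus \eqref{wcond} holds for
both solutions. The function $m_i$ need not be $C^1$, but only its
derivative along $u_i$ occurs. The use of the divergence theorem below is
justified by replacing $m_i$ with $(\theta_i+\varepsilon)^{\beta-1}$ and
letting $\varepsilon\to0$.

Subtract the two systems, keeping the principal coefficients of the $i$-th
solution on the left. By the form of \eqref{R0}--\eqref{R3},
\begin{align*}
 |\cA_{(i)}^\mu\pa_\mu[G]|+|\cL_1^{(i)}[U]|
   &\lesssim|[G]|+|[V]|+|[\sigma]|+\bar\sigma|[U]|,\\
 |\cL_2^{(i)}[U]|&\lesssim|[G]|+|[U]|,\\
 |\cL_3^{(i)}[U]|&\lesssim|[\theta]|
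   +\bar\theta^{1/2}\left(|[G]|+|[U]|\right).
\end{align*}
In the last line we used Glaeser's inequality for the term
$[u^\mu]\pa_\mu\theta_j$, $j\ne i$. By \eqref{elem}, the three right hand
sides are $O(\cD)$ after multiplication by $1$, $\sqrt{\sigma_i}$ and
$\sqrt{m_i}$ respectively.

Let $J^\mu=\sum_{i=1,2}\big(\cA_{(i)}^\mu([G])+Q_{(i)}^\mu([U])\big)$.
Lemma \ref{lem:sym} gives $J^0\simeq\cD^2$ and
$|\pa_\mu J^\mu|\lesssim\cD^2$. The conormal of the lateral boundary of
$\cC$ is proportional to an admissible covector, so the flux through it
has the favourable sign. Gronwall's inequality gives the estimate. The
vanishing of $\cD$ means precisely that $G,V,\theta$ agree and that $Y$
agrees where $\sigma>0$.

For the last statement, let $t_*\ge0$ be the largest time up to which the
solutions are equivalent on $\cC$. Near each point of $\cC_{t_*}$ both lie
in one chart of type I, and the reduced system does not depend on the
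choice of this chart. Applying the estimate on small cones based in
$\cC_{t_*}$, and using compactness, we see that $t_*$ is the final time of
$\cC$. Negative times are treated in the same way.
\end{proof}

\subsection{The velocity in the vacuum}

A smooth solution of \eqref{ein}--\eqref{far} need not satisfy \eqref{R2}
where $\sigma=0$. The next lemma removes this obstacle to uniqueness.

\begin{lem}\label{lem:ext}
Near a point of $\{t=0\}$, every smooth solution of
\eqref{ein}--\eqref{eos} in wave coordinates, with values in one of the
charts, is equivalent to a solution of the reduced system with the same
initial values.
\end{lem}

\begin{proof}
By \eqref{mom}--\eqref{par} the solution satisfies \eqref{R0}, \eqref{R1},
\eqref{R3} and \eqref{R4} everywhere, and \eqref{R2} on the open set
$\{\sigma>0\}$. Regard $G,V,\theta$ as given. Then \eqref{R2} has the form
$u^\mu(t,x,Y)\pa_\mu Y=f(t,x,Y)$ with $u^0>0$. The method of
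characteristics gives a smooth local solution $\widetilde Y$ with the same
initial values as $Y$.

By \eqref{R4} the set $\{\sigma>0\}$ is a union of flow lines of $u$. Each
of them, together with the values of $Y$ along it, solves the
characteristic system. Hence $\widetilde Y=Y$ on $\{\sigma>0\}$. On
$\{\sigma=0\}$ the functions $\sigma,\theta$ and their differentials
vanish. So the other equations are unaffected when $Y$ is replaced by
$\widetilde Y$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We use the standard reduction to wave coordinates \cite{CB,FM}. Given
coordinates on $\Sigma$, prescribe at $t=0$
\begin{equation}\label{gauge}
 g_{00}=-1,\qquad g_{0i}=0,\qquad g_{ij}=\bar g_{ij},\qquad
 \pa_tg_{ij}=2K_{ij},
\end{equation}
and determine $\pa_tg_{0\mu}$ by
$g^{\mu\nu}\Gamma^\lambda_{\mu\nu}=0$. Every smooth development has local
wave coordinates with these Cauchy data. Conversely, suppose that $g$
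solves \eqref{R0} on a cone, that $\nabla^\mu T_{\mu\nu}=0$, and that on
the base the data have this form and satisfy \eqref{constr}. Then the
coordinates are wave coordinates and $g$ solves \eqref{ein} on the cone.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence near a point.} Fix $x_0\in\Sigma$ and coordinates with
$\bar g_{ij}(x_0)=\eta_{ij}$. Use a chart of type III if $n(x_0)>0$, and
one of type I if $n(x_0)=0$ and $B(x_0)\ne0$. In the remaining case $B$
vanishes near $x_0$ by \eqref{cond}, and we use type II. Replace each
component $f$ of $(g,U,\sigma)$ by $f(rt,x_0+rx)$. This changes the
reduced system only in that $\kappa=r^2$.

Let $0\le\varphi\le1$ be supported in $\{|x|<2\}$ and equal to $1$ on
$\{|x|\le1\}$, with $\varphi$ and $\varphi^\beta$ both smooth. The usual
construction from $e^{-1/y}$ has this property. We transfer the rescaled
data to $\TT^3$ as follows. Write the spatial part of $F$ as
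$\omega=\omega(0)+d\zeta$, with $\zeta$ given by the formula in
Poincar\'e's lemma, and replace it by $\omega(0)+d(\varphi\zeta)$. This
form is closed, and it differs from $\omega(0)$ by at most
$C\sup_{|x|\le2}|\omega-\omega(0)|$. Replace every other component $f$ of
$(g,\pa_tg,U)$ by $f(0)+\varphi(f-f(0))$, and put $\sigma=\theta^\beta$.
The new $\sigma$ is smooth. Indeed, in type III the new $\theta$ is
positive, and otherwise the new $\sigma$ is $\varphi^\beta$ times the old
one.

For small $r$ these are reduced data in the chosen chart, and they agree
with the rescaled original data on the unit ball. Lemma \ref{lem:pos} or
Proposition \ref{prop:ex} gives a smooth solution with
$\sigma=\theta^\beta$. It satisfies \eqref{mass}, \eqref{far} and
$\nabla^\mu T_{\mu\nu}=0$. After undoing the scaling, it therefore solves
\eqref{ein} on a cone around $x_0$.

\smallskip
\emph{Uniqueness near a point.} Given two smooth developments, introduce
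in both the wave coordinates determined by \eqref{gauge}. Near $x_0$ both
lie in the chart chosen above. In type II this is because $\cL_uF=0$
forces $F=0$ near $x_0$. By Lemma \ref{lem:ext} we may assume that both
solve the reduced system. They are then equivalent near $x_0$ by
Proposition \ref{prop:un}.

\smallskip
\emph{Patching.} Pull back each development of an open set
$\Sigma'\subset\Sigma$ by its normal exponential map to a neighbourhood of
$\{0\}\times\Sigma'$ in $\R\times\Sigma$. An isometry which fixes
$\Sigma'$ and the time orientation commutes with this map. Hence any two
such pull--backs are equivalent near each common initial point. This
proves the uniqueness statement.

For existence take a locally finite family of local developments which
covers $\Sigma$. After shrinking their domains, the fields
$g,F,\sigma,\theta$ agree on overlaps, so they are defined near
$\{0\}\times\Sigma$. Average the local fields $u$ and $z$ with a partition
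of unity, and normalize $u$. This is possible because the future timelike
vectors in $\ker F$ form a convex cone. It changes neither the initial
data nor the fields on $\{n>0\}$, so the equations remain true. The domain
of dependence of $\Sigma$ in the resulting spacetime is a smooth
development.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:af}]
Use the data \eqref{gauge} in the coordinates of $\R^3$. Then
$g-\eta\in H_{k+1,\delta}$ and $\pa_tg\in H_{k,\delta+1}$ at $t=0$, for
all $k$.

For $|x_0|\ge R$ put $r=c_0|x_0|$, where $R$ is large and $c_0$ is small.
Then $n=0$ on the ball of radius $3r$ about $x_0$. Rescale as in the
previous proof, and in addition multiply $F$ by $|x_0|^q$. When
$\sigma=0$, the equations \eqref{far} and \eqref{ff} are homogeneous in
$F$. So we obtain the reduced system with
\begin{equation*}
 \kappa=c_0^2|x_0|^{2-2q}\le1 .
\end{equation*}
By Sobolev's inequality, the rescaled $g-\eta$ and $\pa_tg$ are
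$O(|x_0|^{-\delta-3/2})$ in every $C^k$. By \eqref{decay} the rescaled $F$
is bounded in every $C^k$, and its oscillation is $O(c_0)$. Its value at
the centre lies in a fixed compact set of forms with $F\wedge F=0$ and
$F_{\mu\nu}F^{\mu\nu}>0$. Such forms have a timelike kernel, so this set
is covered by finitely many charts of type I.

Transfer $F$ to $\TT^3$ as before. For the other unknowns use
$\eta+\varphi(g-\eta)$, $\varphi\pa_tg$, $\chi=0$, $z=1$ and
$\theta=\sigma=0$. If $c_0$ is small and $R$ is large, Proposition
\ref{prop:ex} applies, and its time $t_1\le\frac14$ and its $C^k$ bounds
are independent of $x_0$. Undoing the scaling, we obtain solutions of
\eqref{ein}--\eqref{far} with $n=0$ on the sets
\begin{equation*}
 \{|x-x_0|+2|t|<r,\ |t|<t_1r\}.
\end{equation*}
They satisfy \eqref{decay} uniformly in $x_0$. The intersection of two
such sets is a union of cones, so the solutions are equivalent there by
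Proposition \ref{prop:un}. The sets cover
$\{|x|\ge R,\ |t|<c_0t_1|x|\}$.

Near the compact set $\{t=0,\ |x|\le3R\}$ use the local solutions of the
previous proof. Only a linear change of the spatial coordinates was needed
there, and it preserves the reduced system. Near $t=0$ these solutions are
equivalent to each other and to those just constructed. Patching $u$ and
$z$ as before gives a solution on $\{|t|<t_0\jx\}$ for small $t_0$.

It remains to prove \eqref{afb}. On each rescaled torus let
$\widehat G=(g-\eta,\pa g)$. Since $H$ is quadratic in $\pa g$, equation
\eqref{R0} can be read as a linear symmetric hyperbolic system for
$\widehat G$. Its coefficients are uniformly bounded in every $C^k$, and
its source is $O(\kappa)$ in every $C^k$. Hence
\begin{equation*}
 \|\widehat G(t)\|_{H^k(\TT^3)}^2\le
 C_k\left(\|\widehat G(0)\|_{H^k(\TT^3)}^2+\kappa^2\right),
 \qquad|t|\le t_1 .
\end{equation*}
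Choose centres $x_j$, boundedly many in each dyadic shell, such that the
balls of radius $\frac12c_0|x_j|$ about them cover $\{|x|\ge R\}$.
Multiply the estimate by $|x_j|^{2\delta+3}$ and sum over $j$. By a change
of variables, the left side then dominates the squares of the norms in
\eqref{afb} over $\{|x|\ge R\}$. In the same way the first term on the
right is bounded by the squares of these norms at $t=0$. The second term
contributes at most $C\sum_{i\ge0}2^{i(2\delta+7-4q)}$, which is finite
because $\delta<-\frac12$ and $q>\frac32$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:null}]
Suppose that there is such a development, and put
$j^\lambda=\nabla_\mu F^{\mu\lambda}$, which is continuous. The part of
$\nabla^\mu T_{\mu\nu}=0$ orthogonal to $u$ gives
\begin{equation*}
 |F_{\nu\lambda}j^\lambda|\lesssim\rho+p+|\pa p|\lesssim n+n^{\gamma-1}.
\end{equation*}
On $\Sigma$ the right side is $O(|x-x_0|^2)$, since $n$ and $n^{\gamma-1}$
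are smooth, nonnegative and zero at $x_0$. As $F(x_0)=0$, it follows that
$(\nabla_yF)_{\nu\lambda}j^\lambda=0$ at $x_0$ for every $y$ tangent to
$\Sigma$.

At $x_0$ we have $u=N$, and differentiating $i_uF=0$ gives
$i_N\nabla_yF=0$. So $\nabla_yF$ is the purely magnetic form with vector
$\nabla_yB$. Thus the spatial part $\bar j$ of $j(x_0)$ satisfies
$\bar j\times\nabla_yB=0$ for all $y$. The rank condition forces
$\bar j=0$. On the other hand, $\cL_uF=0$ and $F(x_0)=0$ give
$\nabla_NF=0$ at $x_0$. Hence $\bar j=-\curl B(x_0)\ne0$, a contradiction.
\end{proof}

\appendix

\section{Solutions of the constraint equations}

\begin{prop}
Let $q>\frac32$, and let $\widetilde B$ be a smooth vector field on
Euclidean $\R^3$ with $\dv\widetilde B=0$ and
$|\pa^\alpha\widetilde B|\lesssim\jx^{-q-|\alpha|}$ for all $\alpha$. Let
$\tilde\theta\ge0$ satisfy
$\tilde\theta,\tilde\theta^\beta\in C_0^\infty$. Then there is a smooth
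$\Phi\ge1$ with $|\pa^\alpha(\Phi-1)|\lesssim\jx^{-1-|\alpha|}$ such that
\begin{equation*}
 \bar g_{ij}=\Phi^4\eta_{ij},\quad K=0,\quad v=0,\quad s=0,\quad
 B=\Phi^{-6}\widetilde B,\quad\theta=\Phi^{-5/\beta}\tilde\theta
\end{equation*}
are smooth data satisfying \eqref{constr}.
\end{prop}

\begin{proof}
We use the conformal method, see \cite{CB}. The first and third equations
in \eqref{constr} hold for every $\Phi$. The second becomes
\begin{equation*}
 -8\Delta\Phi=2\tilde\theta^\beta
 +2\beta\,\Phi^{-5/\beta}\tilde\theta^{\beta+1}
 +\Phi^{-3}|\widetilde B|^2=:f(x,\Phi).
\end{equation*}
The function $f$ is nonnegative and nonincreasing in $\Phi$. So $1$ is a
subsolution and $1+(-8\Delta)^{-1}f(\cdot,1)$ is a supersolution. The
latter is $1+O(\jx^{-1})$, because $2q>3$. Solving between these barriers
on an increasing sequence of balls, and passing to the limit, gives a
smooth solution. Interior elliptic estimates on balls of radius
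$\frac12\jx$ give the bounds for its derivatives.
\end{proof}

For Theorem \ref{thm:af}, take any such $\tilde\theta$ and any nonzero
multiple of
\begin{equation*}
 \widetilde B=\jx^{-5}\left(3x_1x_3,\ 3x_2x_3,\
 2-x_1^2-x_2^2+2x_3^2\right)+\phi(|x|^2)(-x_2,x_1,0),
\end{equation*}
where $\phi\in C_0^\infty(\R)$ and $\phi(2)\ne0$. The first term is the
curl of $\jx^{-3}(-x_2,x_1,0)$. It is asymptotic to a dipole field and
vanishes only on the circle $\{x_3=0,\ |x|^2=2\}$. The second term is
divergence free, orthogonal to the first, and nonzero on that circle. So
$\widetilde B$ has no zero, and \eqref{decay} holds with $q=3$.

For Theorem \ref{thm:null}, take $\widetilde B=\phi(|x|^2)(-x_2,x_1,0)$
with support in the unit ball and $\phi(0)\ne0$. Take
$\tilde\theta=e^{-1/|x|^2}\varphi$, with $\varphi$ as in Section
\ref{sec:proof}. Then \eqref{cond} fails only at the origin, and the
hypotheses of Theorem \ref{thm:null} hold there.

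\end{document}
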